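\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}

\title{On the quantization of holonomy functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{footnotesize}
\noindent\textbf{MS Classification:} 53D50, 53D30, 47B35, 57R56, 81T40, 53D55
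\end{footnotesize}

\begin{abstract}
Charles proved that the Casimir operators acting on the quantization of a
polygon space are Toeplitz operators with zero subprincipal symbol. This is
the infinitesimal case of a conjecture on the curve operators of topological
quantum field theory. We prove that conjecture in every genus, for the smooth
moduli spaces of flat $SU(N)$-bundles with regular or coprime central boundary
holonomy. The curve operators are Toeplitz operators, their principal symbols
are the holonomy functions and their subprincipal symbols vanish. On polygon
spaces we obtain a one-parameter family of such statements, whose second
Taylor coefficient is the theorem of Charles. We also show that a stronger
form of the conjecture, due to Andersen and Gammelgaard, is false.
\end{abstract}

\section{Introduction}

For generic integers $\ell_1,\ldots,\ell_n$, the spatial polygons with these
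side lengths form a compact K\"ahler manifold $\mathcal M_\ell$. Its
quantization with half-forms at level $k$ is the invariant part of the tensor
product of the irreducible $SU(2)$-modules of dimensions $k\ell_i$. Each set
$I$ of sides defines a Casimir operator $Q_I$ on this space. The main theorem
of Charles \cite[theorem 3.2]{Ch} states that $k^{-2}Q_I$ is a Toeplitz
operator. Its principal symbol is the squared length of the sum of the sides
in $I$, and its subprincipal symbol is zero.

That theorem is a model for a harder one. Replace the polygons by a moduli
space $M$ of flat unitary bundles on a punctured Riemann surface. The quantum
space is then a space of conformal blocks, on which the
Witten--Reshetikhin--Turaev theory lets a coloured multicurve $\ga$ act by an
operator $Z_k(\ga)$. The introduction of \cite{Ch} recalls Andersen's
conjecture that these curve operators are Toeplitz operators, with principal
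symbol the trace $h_\ga$ of the holonomy.

We prove this conjecture together with the vanishing of the subprincipal
symbol, cf.\ theorem \ref{main}. The group is $SU(N)$, and the genus and the
complex structure of the surface are arbitrary. Either the holonomies around
the punctures are regular and generic, or there is one puncture with central
holonomy of order $N$. Thus there are smooth functions $\tilde f_i$ on $M$
such that, in operator norm,
$$Z_k(\ga)\sim\Pi_k\Bigl(h_\ga-\frac1{2k}\Delta h_\ga+k^{-2}\tilde f_2
+k^{-3}\tilde f_3+\ldots\Bigr)\Pi_k ,$$
where $\Pi_k$ is the projector onto holomorphic sections.

The argument also applies to the polygon spaces with their own K\"ahler
metric. There the inverse of the level can be replaced by a free parameter
$t$, which gives operators $W_k(t)=2-\pi^2t^2k^{-2}Q_I+O(t^3)$. We show that
$W_k(t)$ is a Toeplitz operator with zero subprincipal symbol for every
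$t\in\C$, cf.\ theorem \ref{poly}. The theorem of Charles is the coefficient
of $t^2$ in this statement.

Several results point towards the conjecture. March\'e and Paul \cite{MP}
treated the once-punctured torus and the four-punctured sphere for $SU(2)$,
with a complex structure built from action-angle coordinates. Detcherry
\cite{De1,De2} extended their analysis to all surfaces, in a model which
depends on a pants decomposition. These works do not use the complex structure
which $M$ inherits from the Riemann surface. For that structure, and in the
coprime case, Andersen and Gammelgaard \cite{AG} state a theorem of Andersen
according to which $\|Z_k(\ga)-\Pi_kh_\ga\Pi_k\|\to0$, and they outline a
proof by degeneration. They conjecture a full expansion, which theorem
\ref{main} provides. They also conjecture that its coefficients come from a
mapping class group equivariant trivialization of the formal Hitchin
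connection. We show that no such trivialization exists for $SU(2)$, cf.\
theorem \ref{nostar}.

Our starting point is Verlinde's description of a curve operator \cite{Ve}:
one creates two marked points, carries one of them along the curve, and
annihilates them. It is well known in the physics literature that the formal
classical limit of this operation is the trace of a monodromy, see
\cite{AGGTV,Ts} and, for the Knizhnik--Zamolodchikov equation, \cite{Re}. To
obtain estimates, we use that the moving point has a label independent of $k$.
Its motion is then governed by a differential operator of order one on $M$,
rather than of order two as in \cite{AH}. The integration by parts of Tuynman
\cite{Ty} turns this equation into transport equations for the symbol. The
identification of the leading term with the unitary connection is a version of
results of Biswas and Hurtubise \cite{BH,Bi}.

We do not treat moduli spaces with reducible points, where smooth symbols are
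not available; see \cite{Ga} for what happens near singular polygons. For
$N\geqslant3$ we also leave aside the conjugacy classes which are neither
regular nor central.

Section \ref{s:res} collects the known facts that we need and states the two
main theorems. Section \ref{s:motion} computes the equation of motion of a
marked point. In section \ref{s:proofs} the main theorems are deduced from a
general result on parallel transport, whose proof is given in section
\ref{s:transport}. Section \ref{s:star}, on invariant star products, is
independent of the others.

\section{Curve operators and Toeplitz operators}\label{s:res}

\subsection{The moduli spaces}\label{s:moduli}

Let $G=SL(N,\C)$, with Lie algebra $\g$. We use the form $\tr(\xi\eta)$ to
view weights as diagonal matrices. Let $(J_a)$ be an orthonormal basis of $\g$
and set $\Omega=\sum J_a\otimes J_a$. We write $\rho$ for the half sum of the
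positive roots, $\varpi_d$ for the fundamental weights, with $\varpi_0=0$, and
$V_\la$ for the irreducible module of highest weight $\la$.

Fix a compact connected Riemann surface $X$ and distinct points
$w_1,\ldots,w_n,q$, with complement $X^\circ$. Fix integers $m\geqslant1$ and
$0\leqslant d<N$, and weights $\ell_1,\ldots,\ell_n$. The entries of each
$\ell_i$ are strictly decreasing, and the first exceeds the last by less than
$m$. Let $M$ be the space of conjugacy classes of homomorphisms
$\varrho:\pi_1(X^\circ)\to SU(N)$ which send the loop around $w_i$ to a
conjugate of $\exp(2i\pi\ell_i/m)$ and the loop around $q$ to $e^{-2i\pi d/N}$.
We assume that $M$ is not empty, that all its points are irreducible, and that
one of the following holds:
\begin{itemize}
\item[(a)] $n\geqslant1$ and $d=0$;
\item[(b)] $n=0$, $d$ is prime to $N$, and $X$ has genus at least $2$.
\end{itemize}

Let $u$ be a coordinate centred at $q$ and let $A$ be the ring of algebraic
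functions on $X\setminus q$. Let $\mathcal Q$ be the ind-variety of lattices
$g\,\C[[u]]^N$ with $\det g=u^d$, and let $\mathcal F$ be the variety of full
flags of $\C^N$. A point of $\mathcal R=\mathcal Q\times\mathcal F^n$ defines a
bundle $E$, trivialized over $X\setminus q$, with frame $g$ at $q$ and with a
flag at each $w_i$. The stack of such bundles with flags is
$G(A)\backslash\mathcal R$, cf.\ \cite{BL,LS}.

A \emph{parabolic connection} on $E$ is a connection $\dd-\alpha$, where
$\alpha$ is a $\g$-valued meromorphic form, holomorphic on $X^\circ$, such that
\begin{itemize}
\item the traceless part of $g^{-1}\alpha g-g^{-1}\dd g$ is regular at $q$;
\item $\alpha$ has a simple pole at $w_i$, and its residue preserves the flag
and acts on the successive quotients by the entries of $\ell_i/m$ in
increasing order.
\end{itemize}
By the theorem of Mehta and Seshadri \cite{MS}, $E$ is stable if and only if
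it carries a parabolic connection with unitary monodromy. This connection is
unique, and it identifies $M$ diffeomorphically with the moduli space of stable
bundles. The latter is a connected projective manifold. It is unirational, so
it has no non-zero holomorphic one-form. Its cotangent space at $E$ is the
space of \emph{Higgs fields}, that is of differences of parabolic connections.

Let $\Ol(1)$ be the ample generator on $\mathcal Q$, and let
$\Ol(\la)\to\mathcal F$ be the homogeneous line bundle of weight $\la$, whose
space of sections is $V_\la$ when $\la$ is dominant. Set
$$L=\Ol(m)\boxtimes\Ol(\ell_1)\boxtimes\cdots\boxtimes\Ol(\ell_n),\qquad
\delta=\Ol(-N)\boxtimes\Ol(-\rho)\boxtimes\cdots\boxtimes\Ol(-\rho).$$
These bundles descend to $M$ up to the action of the centre of $G$. This
ambiguity affects neither metrics nor connections. The square of $\delta$ is
the canonical bundle. The bundle $L$ is ample, and has a metric with curvature
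$\frac1i\omega$, where $\omega$ is a multiple of the Atiyah--Bott--Goldman
form. Throughout, $k$ runs over the large integers for which $L^k\otimes\delta$
descends. We assume that there are such integers, since otherwise the quantum
spaces are zero. We write $\hbar=1/k$.

\subsection{Toeplitz operators}\label{s:toep}

In a chart of $M$ with coordinates $z_j$, we always use a holomorphic frame of
$\delta$ with square $\dd z_1\wedge\dd z_2\wedge\cdots$, and a holomorphic
frame of $L$, whose squared norm is denoted by $e^{-\varphi}$. Set
$\varphi_{j\bar l}=\partial_j\partial_{\bar l}\varphi$, let $\varphi^{j\bar l}$
be the inverse matrix, and let
$\Delta=\sum\varphi^{j\bar l}\partial_j\partial_{\bar l}$. The metrics induced
by $\omega$ and the Liouville measure define a scalar product on the sections
of $L^k\otimes\delta$. Let $\Pi_k$ be the orthogonal projector onto
$\Hi_k=H^0(M,L^k\otimes\delta)$.

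A sequence of endomorphisms $T_k$ of $\Hi_k$ is a \emph{Toeplitz operator} if
there are smooth functions $\tilde f_i$ such that
$$\Bigl\|T_k-\Pi_k\sum_{i\leqslant\nu}\hbar^i\tilde f_i\Bigr\|
=O(\hbar^{\nu+1})\qquad\text{for every }\nu.$$
The $\tilde f_i$ are unique, because $\|\Pi_kf\Pi_k\|\to\sup|f|$, cf.\
\cite[chapter 7]{MM}. The \emph{principal symbol} is $f_0=\tilde f_0$ and the
\emph{subprincipal symbol} is $f_1=\tilde f_1+\frac12\Delta\tilde f_0$. We call
$f_0+\hbar f_1$ the \emph{symbol}. These are the conventions of \cite{Ch}.
Indeed, the symbols are defined there through the Kostant--Souriau operators
$\mathcal P_k(f)$, and an integration by parts gives
$\Pi_k\mathcal P_k(f)=\Pi_k(f-\frac\hbar2\Delta f)$ on $\Hi_k$.

\subsection{Conformal blocks}\label{s:blocks}

We consider the conformal blocks of \cite{TUY} at level $\kappa=km-N$, with the
label $k\ell_i-\rho$ at $w_i$ and the label $\kappa\varpi_d$ at $q$. A point
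labelled $\mu$ carries the integrable module generated by $V_\mu^*$, so that
blocks take their values in $V_\mu$. We shall also insert two distinct points
$x,y\in X^\circ$, labelled by a fixed weight $\la$ and by its dual $\la^*$.
Elements of the enveloping algebra $U\g$ act on the first factor of
$V_\la\otimes V_\la^*$, and a superscript $(2)$ indicates the action on the
second.

The Lie algebra $\mathfrak l=\g((u))\oplus\g^n$ acts on $\mathcal R$. The
standard linear splitting of its central extension lifts each
$\eta\in\mathfrak l$ to $L$ and to $\delta$. Let $\D(\eta)$ be the resulting
operator on sections of $L^k\otimes\delta$. A $\g$-valued meromorphic function
which is regular at the $w_i$ defines an element of $\mathfrak l$, through its
expansion at $q$ and its values at the $w_i$. Set $\mathfrak a=\g\otimes A$. We
use two known facts.

First, the blocks are the sections $\Psi$ of
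$L^k\otimes\delta\otimes V_\la\otimes V_\la^*$ over $\mathcal R$ such that
\begin{equation}\label{ward}
\bigl(\D(\zeta)+\zeta(x)+\zeta(y)^{(2)}\bigr)\Psi=0,\qquad\forall\zeta\in\mathfrak a .
\end{equation}
For large $k$, restriction to the stable bundles identifies them with
\begin{equation}\label{sections}
H^0(M,L^k\otimes\delta\otimes F_{x,y}),\qquad F_{x,y}=E_x(V_\la)\otimes E_y(V_\la^*).
\end{equation}
Without the points $x,y$, one gets $\Hi_k$. When $d=0$ these identifications
do not depend on $q$. See \cite{BL,Pa,LS} and \cite[theorem 9.6]{Te}. The
parabolic weights in these references are the labels divided by $\kappa$. They
tend to $\ell_i/m$ at $w_i$ and to $0$ at $x,y$. As there is no strictly
semistable bundle, they define the same stable bundles when $k$ is large.

Second, the blocks carry a connection in the variable $x$, cf.\ \cite{TUY}. Let
$w$ be a local coordinate on $X$. Choose a meromorphic function $\phi_x$,
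depending holomorphically on $x$, with poles only at $x$ and $q$, and such that
$\phi_x(w)=(w-x)^{-1}+O(w-x)$. A family of blocks is horizontal when
\begin{equation}\label{tuy}
km\,\partial_x\Psi=-\sum_aJ_a\bigl(\D(\phi_xJ_a)+\phi_x(y)J_a^{(2)}\bigr)\Psi .
\end{equation}
This is the Sugawara formula $L_{-1}=(\kappa+N)^{-1}\sum J_a(-1)J_a(0)$ on
primary vectors, combined with the Ward identity of $\phi_xJ_a$. A change of
the coordinate at $x$ multiplies $\Psi$ by a power of its derivative, with
exponent $\pm\sum J_a^2/2km$.

\subsection{The curve operators}\label{s:curve}

Factorization along an oriented simple closed curve $\ga\subset X^\circ$
decomposes $\Hi_k$ into summands indexed by the labels $\mu$. The curve
operator $Z_k(\ga,\la)$ acts on the summand $\mu$ by $S_{\la\mu}/S_{0\mu}$,
where $S$ is the modular matrix. By the theorem of Andersen and Ueno \cite{AU},
it is the Witten--Reshetikhin--Turaev operator of the cylinder $X\times[0,1]$
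containing $\ga$, coloured by $\la$ and framed by the surface. One has
\begin{equation}\label{reverse}
Z_k(\ga^{-1},\la^*)=Z_k(\ga,\la).
\end{equation}
The operators of disjoint curves commute, and the operator of a coloured
multicurve is the product of those of its components.

Let us recall Verlinde's formula for $Z_k(\ga,\la)$, cf.\ \cite{Ve,BK,Tu}.
Choose $y$ next to $\ga$, and a coordinate at $y$. Let $x(s)$, $0<s<1$, be a
smooth path in $X^\circ\setminus y$ which goes from $y$ to $\ga$, runs once
along $\ga$ and returns the same way. We require that $x-y=s$ near $s=0$ and
$x-y=1-s$ near $s=1$. Give $x(s)$ a smooth family of local coordinates which,
near both ends, are translates of the coordinate at $y$. The strands traced by
$x$ and $y$ close up into a framed knot isotopic to $\ga$. We turn the
coordinates so that its framing is that of the surface.

Set $\si=s(1-s)$. Let $\ep\in V_\la\otimes V_\la^*$ be the canonical element
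and let $\ep^*$ be the contraction. By the sewing construction of \cite{TUY},
when $k$ is large, $\si^{-\Omega/km}\Psi_s$ has limits at both ends for every
horizontal family $\Psi_s$. Its limits are the blocks in which $x$ and $y$ have
been fused. For $\psi\in\Hi_k$ there is a unique horizontal family with limit
$\psi\otimes\ep$ at $s=0$. Define
\begin{equation}\label{W}
W_k\psi=\ep^*\lim_{s\to1}\si^{-\Omega/km}\Psi_s .
\end{equation}
Then, with $\dim_q$ the quantum dimension,
\begin{equation}\label{verlinde}
Z_k(\ga,\la)=\frac{\dim_qV_\la}{\dim V_\la}\,W_k,\qquad
\frac{\dim_qV_\la}{\dim V_\la}=1+O(k^{-2}).
\end{equation}
Indeed, the knot is the composition of a cup, a braid and a cap. The braid acts
by parallel transport. Up to scalars, the cup and the cap are the inclusion of,
and the projection onto, the summand where $x$ and $y$ fuse to the trivial
label. The unknot determines the product of these scalars. Our orientation
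conventions are those for which (\ref{verlinde}) holds; the opposite ones
exchange $\la$ and $\la^*$. The ratio of dimensions is an analytic function of
$\hbar$.

\begin{theo}\label{main}
Let $M$ be as in section \ref{s:moduli}. Let $\ga$ be a multicurve of $X^\circ$
whose components $\ga_i$ are oriented and coloured by weights $\la_i$. Then the
sequence $\prod_iZ_k(\ga_i,\la_i)$ is a Toeplitz operator of $M$. Its principal
symbol is
$$h_\ga(\varrho)=\prod_i\tr_{V_{\la_i}}\varrho(\ga_i)$$
and its subprincipal symbol vanishes.
\end{theo}

\subsection{The polygon spaces}\label{s:polygons}

Let $N=2$. Let $\ell_1,\ldots,\ell_n$ be positive integers, each less than the
sum of the others, such that no sum $\pm\ell_1\pm\cdots\pm\ell_n$ vanishes. A
point of $\mathcal M_\ell$ is the unitary conjugacy class of an $n$-tuple of
Hermitian matrices $A_i$ with eigenvalues $\pm\ell_i/2$ and sum zero. We give
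$\mathcal M_\ell$ the K\"ahler structure and the bundles $L,\delta$ obtained by
reduction of $\mathcal F^n$. As in \cite{Ch}, the Guillemin--Sternberg map
identifies $\Hi_k$ with
$(V_{k\ell_1-1}\otimes\cdots\otimes V_{k\ell_n-1})^{SU(2)}$. For
$I\subset\{1,\ldots,n\}$, the Casimir operator and the squared diagonal are
$$Q_I=2\sum_{i,j\in I}\Omega_{ij},\qquad h_I=2\tr\Bigl(\sum_{i\in I}A_i\Bigr)^2,$$
where $\Omega_{ij}=\sum_aJ_a^{(i)}J_a^{(j)}$.

Choose distinct points $w_i\in\C$ and a positively oriented simple closed curve
$\ga$ which encloses exactly the $w_i$ with $i\in I$. Take $y$ outside $\ga$,
and a path $x(s)$ as above along which the total variation of $\arg(x-y)$ is
zero. For $t\in\C$, consider the Knizhnik--Zamolodchikov equation
\begin{equation}\label{kz}
\partial_x\Psi=\frac tk\Bigl(\sum_i\frac{\Omega_{xi}}{x-w_i}+\frac{\Omega_{xy}}{x-y}\Bigr)\Psi
\end{equation}
on the invariants of $\bigotimes V_{k\ell_i-1}\otimes V_1\otimes V_1^*$. For
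$k>2|t|$, define $W_k(t)$ by (\ref{W}), with $t$ in place of $1/m$.

\begin{theo}\label{poly}
For every $t\in\C$, the sequence $W_k(t)$ is a Toeplitz operator of
$\mathcal M_\ell$. Its principal symbol is the trace of the monodromy along
$\ga$ of the Fuchsian system $\partial_x-t\sum A_i/(x-w_i)$, and its
subprincipal symbol vanishes. The expansion is locally uniform in $t$, and its
coefficients are entire in $t$. Furthermore, as $t\to0$,
$$W_k(t)=2-\pi^2t^2k^{-2}Q_I+O(t^3),$$
and the principal symbol is $2-\pi^2t^2h_I+O(t^3)$.
\end{theo}

Cauchy's formula for the coefficient of $t^2$ now shows that $k^{-2}Q_I$ is a
Toeplitz operator with symbol $h_I+0\cdot\hbar$. This is theorem 3.2 of
\cite{Ch}.

\section{On the motion of a marked point}\label{s:motion}

\subsection{The equation in a chart}

A \emph{slice} is a holomorphic map from a chart of $M$ to $\mathcal R$ which
sends each point $z$ to a bundle representing it. Slices exist locally, and a
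slice trivializes $E$ over $X\setminus q$. The stabilizer in $\mathfrak l$ of
the point of the slice over $z$ is
$\mathfrak s_z=g\,\g[[u]]\,g^{-1}\oplus\bigoplus\mathfrak b_i$, where
$\mathfrak b_i$ is the Borel subalgebra of the $i$-th flag. Let $\mathfrak n_i$
be its nilradical. Choose $\eta_j\in\mathfrak l$, holomorphic in $z$, which
generates the tangent vector $\partial_j$ of the slice. A stable bundle has no
non-zero traceless endomorphism preserving the flags, so
\begin{equation}\label{split}
\mathfrak l=\mathfrak a\oplus\mathfrak s_z\oplus\bigoplus_j\C\eta_j .
\end{equation}
Let $\zeta(\eta)$ be the component of $\eta$ in $\mathfrak a$.

In our frames, the restriction of a block $\Psi$ to the slice is a function
$\psi$ with values in $V_\la\otimes V_\la^*$. By (\ref{ward}) and
(\ref{split}), the restriction of $\D(\eta)\Psi$ is
$$\Bigl(\sum_jv_j(\eta)\partial_j+k\,c(\eta)+c'(\eta)-\zeta(\eta)(x)-\zeta(\eta)(y)^{(2)}\Bigr)\psi .$$
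Here $v_j,c,c'$ are linear forms on $\mathfrak l$. They are holomorphic in $z$,
independent of $k$ and $\la$, and vanish on $\mathfrak a$. One has
$v_j(\eta_l)=-\delta_{jl}$ and $v_j|_{\mathfrak s_z}=0$. The restrictions of
$c$ and $c'$ to $\mathfrak s_z$ give its action on the fibres of $L$ and
$\delta$.

Set $\zeta_a=\zeta(\phi_xJ_a)$. Equation (\ref{tuy}) becomes
\begin{equation}\label{local}
\partial_x\psi=\Bigl(\hbar\sum_j\bigl(\xi_j\partial_j+\tfrac12(\partial_j\xi_j)\bigr)
+b+\hbar(\beta+S+R)\Bigr)\psi ,
\end{equation}
where
\begin{gather}
m\,\xi_j=-\sum_av_j(\phi_xJ_a)J_a,\qquad m\,b=-\sum_ac(\phi_xJ_a)J_a,\notag\\
m\Bigl(\beta+\tfrac12\sum_j\partial_j\xi_j\Bigr)
=\sum_a\Bigl(\tfrac12[J_a,\zeta_a(x)]-c'(\phi_xJ_a)J_a\Bigr),\label{beta}\\
m\,S=\tfrac12\sum_a\bigl(J_a\zeta_a(x)+\zeta_a(x)J_a\bigr),\qquad
m\,R=\sum_aJ_a\otimes\bigl(\zeta_a(y)-\phi_x(y)J_a\bigr).\notag
\end{gather}
So $\xi_j$, $b$ and $\beta$ belong to $\g$, $S$ belongs to the symmetric part
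$S^2\g\subset U\g$, and $R$ belongs to $\g\otimes\g$. The difference
$R-\Omega/m(x-y)$ is regular at $x=y$.

For a vector $p=(p_j)$, set $\alpha(z,p)=(\sum\xi_jp_j+b)\,\dd x$. Given any
smooth metric on $L$, define $\nabla^z=\dd-\alpha(z,\partial\varphi(z))$.

\begin{lemma}\label{intrinsic}
The equations (\ref{local}) attached to different choices of slices, frames and
coordinates, and of $q$ when $d=0$, are transformed into each other by the
corresponding changes of frames. The connection $\nabla^z$ of $E|_{X^\circ}$
and the $\ad E$-valued form $\beta\,\dd x$ do not depend on these choices.
\end{lemma}

\begin{proof}
By (\ref{sections}) and the ampleness of $L$, the one-jet of $\psi$ in $z$ at a
given point $(z,x,y)$ is arbitrary when $k$ is large. So two of these
equations, written in the same frames, have the same coefficients. This holds
for all large $k$ and for all $\la$. Hence it holds for each power of $\hbar$
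and for each component in $\g$, $S^2\g$ and $\g\otimes\g$.

It remains to see how the coefficients transform. The operator
$\sum\xi_j\partial_j+\frac12(\partial_j\xi_j)$ is a Lie derivative of
half-forms, so it does not depend on the coordinates $z_j$. A change of the
frame of $L$ by $e^\tau$ adds $\sum\xi_j\partial_j\tau$ to $b$ and subtracts
$\partial\tau$ from $\partial\varphi$. A change of the coordinate at $x$
multiplies all the terms by its derivative and modifies $S$.

Consider finally a change of the frame of $E$ by $h(z,x)\in G$. Then $\xi_j$
becomes $\xi_j'=h^{-1}\xi_jh$, and $b$ becomes $h^{-1}bh-h^{-1}\partial_xh$.
Apart from a contribution to $R$, the new term of order $\hbar$ is
$\sum\xi_j'\,h^{-1}\partial_jh$. Its component in $\g$ is
$\frac12\sum[\xi'_j,h^{-1}\partial_jh]$. This equals
$\frac12\sum(\partial_j\xi_j'-h^{-1}(\partial_j\xi_j)h)$, so $\beta$ becomes
$h^{-1}\beta h$.
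\end{proof}

The next two propositions identify $\nabla^z$ and $\beta$.

\begin{prop}\label{unitary}
The map $p\mapsto\dd-\alpha(z,p)$ is a bijection onto the parabolic connections
of $E$. If the curvature of $L$ is a multiple of the Atiyah--Bott--Goldman
form, then $\nabla^z$ is the connection with unitary monodromy.
\end{prop}

\begin{prop}\label{betazero}
The coefficient $\beta$ vanishes.
\end{prop}

In both proofs we use slices along which the flags are constant, and we take
$\eta_j=(\partial_jg)g^{-1}\in\g((u))$. Such slices exist because the
evaluation $G(A)\to G^n$ has local holomorphic sections, given by products of
elementary matrices.

\subsection{Proof of proposition \ref{unitary}}

The linear form $\mu=\sum p_jv_j+c$ vanishes on $\mathfrak a$, and on
$u^i\g[[u]]$ for large $i$. By Serre duality there is a unique meromorphic form
$\alpha$, holomorphic on $X^\circ$ and with at most simple poles at the $w_i$,
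such that
\begin{equation}\label{mu}
\frac1m\,\mu(\eta)=\Res_q\tr(\alpha\,\eta_q)+\sum_i\tr(\eta_{w_i}\Res_{w_i}\alpha),
\qquad\forall\eta=(\eta_q,\eta_{w_i})\in\mathfrak l .
\end{equation}
The residue theorem for $\phi_x\tr(\alpha J_a)$ gives
$\mu(\phi_xJ_a)\,\dd x=-m\tr(\alpha(x)J_a)$. Hence $\alpha=\alpha(z,p)$.

An element $g\eta g^{-1}$ with $\eta\in\g[[u]]$ acts on the fibre of $\Ol(1)$
by $\Res_q\tr(g^{-1}\dd g\,\eta)$. The algebra $\mathfrak b_i$ acts on the
fibre of $\Ol(\ell_i)$ by the lowest weight of $V_{\ell_i}$. So the equality
$\mu=c$ on $\mathfrak s_z$ says exactly that $\dd-\alpha$ is parabolic.
Conversely, a parabolic connection defines by (\ref{mu}) a form $\mu$ which
vanishes on $\mathfrak a$ and equals $c$ on $\mathfrak s_z$. By (\ref{split}),
it corresponds to a unique $p$, namely
\begin{equation}\label{p}
p_j=c(\eta_j)-m\Res_q\tr(\alpha\,\eta_j).
\end{equation}

Now let $\dd-\alpha(z)$ be the unitary connection and let $p(z)$ be the
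corresponding vector. By the transformation rules of lemma \ref{intrinsic},
$\vartheta=\sum(p_j-\partial_j\varphi)\,\dd z_j$ is a global smooth form on
$M$. We have to prove that it vanishes. Since $c(\eta_j)$ and $\eta_j$ are
holomorphic in $z$, (\ref{p}) gives
\begin{equation}\label{dbarp}
\partial_{\bar l}\,p_j=-m\Res_q\tr(\eta_j\,\partial_{\bar l}\alpha).
\end{equation}

The derivatives of the monodromy are represented by the forms
$-\partial_j\alpha$ and $-\partial_{\bar l}\alpha$. Up to a universal constant,
the Atiyah--Bott--Goldman form on $(\partial_j,\partial_{\bar l})$ is the cup
product of their classes. By Stokes' formula, this is a constant times the sum
of the residues of $\tr(\chi\,\partial_{\bar l}\alpha)$, where $\chi$ is a
local solution of $\dd\chi-[\alpha,\chi]=\partial_j\alpha$ at each puncture.

At $w_i$, both forms have their residue in $\mathfrak n_i$. The eigenvalues of
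$\ad\Res_{w_i}\alpha$ lie in $(-1,1)$ and are non-zero on $\mathfrak n_i$. So
we may take $\chi$ holomorphic with $\chi(w_i)\in\mathfrak n_i$, and the
residue is zero. At $q$, the form $\partial_{\bar l}\alpha$ is regular in the
frame $g$. Differentiating the regularity condition on $\alpha$ shows that the
same holds for $\partial_j\alpha-(\dd\eta_j-[\alpha,\eta_j])$. So we may take
$\chi=\eta_j$ plus a regular section, and the residue is
$\Res_q\tr(\eta_j\,\partial_{\bar l}\alpha)$.

By (\ref{dbarp}), $\bar\partial\vartheta$ is therefore a constant multiple of
$\omega$. A K\"ahler form on a compact manifold is not $\bar\partial$-exact, so
the constant is zero. Then $\vartheta$ is a holomorphic one-form, and it
vanishes. \qed

\subsection{Proof of proposition \ref{betazero}}

By lemma \ref{intrinsic}, for each $x\in X^\circ$, $\beta(x)$ is a holomorphic
section of $\ad E_x$ over $M$. In case (b) this bundle has no non-zero section,
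by a theorem of Narasimhan and Ramanan \cite{NR}.

Consider case (a). Since $\beta\,\dd x$ does not depend on $q$, it is regular
at $q$. For $\eta\in\g$, write $\eta_{(i)}$ for $\eta$ placed in the summand of
$\mathfrak l$ attached to $w_i$. As $x\to w_i$, the element $\phi_xJ_a$ of
$\mathfrak l$ is the sum of $-(x-w_i)^{-1}J_{a(i)}$ and of a holomorphic term.
So the poles of $\xi_j$ and $\beta$ at $w_i$ are at most simple. The residue of
$\xi_j$ belongs to $\mathfrak b_i^\perp=\mathfrak n_i$, because $v_j$ vanishes
on $\mathfrak b_i$. As the flags are constant, the same holds for
$\partial_j\xi_j$. By (\ref{beta}),
$$m\Res_{w_i}\beta\equiv\sum_ac'(J_{a(i)})J_a
-\frac12\sum_a\bigl[J_a,\zeta(J_{a(i)})(w_i)\bigr]\mod\mathfrak n_i .$$

Choose a Cartan subalgebra of $\mathfrak b_i$ and root vectors $e_{\pm\theta}$
with $e_\theta\in\mathfrak n_i$ and $\tr(e_\theta e_{-\theta})=1$. The algebra
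$\mathfrak b_i$ acts on the fibre of $\Ol(-\rho)$ by the weight $\rho$, so the
first sum is congruent to $\rho$. Next, $\zeta(\eta_{(i)})=0$ for
$\eta\in\mathfrak b_i$. For any $\eta$ one has
$\zeta(\eta_{(i)})(w_i)\equiv\eta$ modulo $\mathfrak b_i$, because the $\eta_j$
have no component at $w_i$. Computing the second sum in dual bases, we find
that it is congruent to $\sum_{\theta>0}[e_\theta,e_{-\theta}]=2\rho$.

Hence $\Res_{w_i}\beta\in\mathfrak n_i$, and $\beta\,\dd x$ is a Higgs field.
It depends holomorphically on $z$, so it is a holomorphic one-form on $M$.
Therefore it vanishes. \qed

\section{Semi-classical properties of the curve operators}\label{s:proofs}

\subsection{A theorem on parallel transport}

In this subsection, $M$ is any compact K\"ahler manifold with bundles
$L,\delta$ as in section \ref{s:toep}. Let $F\to M\times[0,1]$ be a smooth
vector bundle. We suppose that it has frames over the sets $U\times[0,1]$,
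where $U$ runs over a covering by charts, with transition matrices holomorphic
in $z$. Consider an equation for sections of $L^k\otimes\delta\otimes F$ which
reads, in these frames,
\begin{equation}\label{evol}
\dot\psi=\Bigl(\hbar\sum_j\bigl(B_j\partial_j+\tfrac12(\partial_jB_j)\bigr)
+B+\hbar\,C+\hbar\,\frac{\dot\si}{\si}\,\Theta\Bigr)\psi .
\end{equation}
The matrices $B_j,B,C$ are smooth on $U\times[0,1]$, holomorphic in $z$ and
independent of $k$. The matrix $\Theta$ is constant and defines an endomorphism
of $F$ over $s=0$ and over $s=1$. The local equations are required to be
compatible with the changes of frames. Let $\ep$ be a section of $F|_{s=0}$ and
$\ep^*$ a section of $F^*|_{s=1}$, both constant in the frames.

We assume that for large $k$ and each $\psi\in\Hi_k$, there is a solution
$\psi_s$, $0<s<1$, which is holomorphic in $z$ and depends linearly on $\psi$,
such that $\si^{-\hbar\Theta}\psi_s$ converges locally uniformly at both ends,
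with limit $\psi\otimes\ep$ at $s=0$. Let $W_k\psi$ be the contraction of
$\ep^*$ with the limit at $s=1$.

For matrix-valued functions on a chart, computed modulo $\hbar^2$, set
$$f\star f'=ff'+\frac\hbar2\sum\varphi^{j\bar l}
\bigl(\partial_{\bar l}f\,\partial_jf'-\partial_jf\,\partial_{\bar l}f'\bigr).$$
This product is associative modulo $\hbar^2$. Define
$$a=a_0+\hbar\Bigl(C+\frac{\dot\si}\si\Theta\Bigr),\qquad
a_0=\sum_jB_j\,\partial_j\varphi+B .$$
Let $\U(s',s)$ be the solution of $\partial_{s'}\U=a(s')\star\U$ with
$\U(s,s)=1$, and set
$$\U=\lim_{s'\to1,\ s\to0}\si(s')^{-\hbar\Theta}\,\U(s',s)\,\si(s)^{\hbar\Theta}.$$
The limit exists because the conjugated equation has only logarithmic
singularities.

\begin{theo}\label{transport}
For any Toeplitz operator $T_k$ with symbol $f$, the sequence $T_kW_k$ is a
Toeplitz operator with symbol $f\star(\ep^*\U\ep)$. If the coefficients of
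(\ref{evol}) are entire functions of a parameter, so are the coefficients of
the expansion, and the remainder estimates are locally uniform in the
parameter.
\end{theo}

The proof is given in section \ref{s:transport}.

\subsection{Proof of theorem \ref{main}}

We first treat one curve and an arbitrary K\"ahler metric.

\begin{prop}\label{anymetric}
Give $L$ any metric with positive curvature. Then the operator $W_k$ of
(\ref{W}) is a Toeplitz operator. Its principal symbol at $z$ is the trace in
$V_\la$ of the monodromy of $\nabla^z$ along $\ga$, and its subprincipal symbol
vanishes.
\end{prop}

\begin{proof}
Take $F=F_{x(s),y}$, with the frames given by slices. The restriction of
(\ref{local}) to the path has the form (\ref{evol}) with $\Theta=\Omega/m$,
because $\dot x/(x-y)-\dot\si/\si$ is smooth up to the ends. The variation of
the coordinate at $x(s)$ contributes a multiple of $\sum J_a^2$, which we
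include in $S$. The local equations are compatible by lemma \ref{intrinsic}. So
theorem \ref{transport} applies, and by proposition \ref{betazero},
\begin{equation}\label{a}
a=a_0+\hbar a_1,\qquad a_0=\alpha(z,\partial\varphi)(\dot x)\in\g,\qquad
a_1\in S^2\g\oplus(\g\otimes\g).
\end{equation}
Hence $W_k$ is a Toeplitz operator with symbol $f_0+\hbar f_1=\ep^*\U\ep$.
Modulo $\hbar$, $\U$ is the monodromy of $\nabla^z$ acting on the factor
$V_\la$. This gives $f_0$.

To compute $f_1$, set $(P_0+\hbar P_1)^\dagger={}^tP_0-\hbar\,{}^tP_1$ for
matrices $P_0,P_1$. From the definition of $\star$,
$$(P\star P')^\dagger=P'^\dagger\star P^\dagger .$$
Let $a'$ and $\U'(s',s)$ be the objects attached to the same path and to the
dual colour $\la^*$. They act on the dual space of $V_\la\otimes V_\la^*$, and
$a'$ is given by the same elements (\ref{a}) of $U\g\otimes U\g$. Transposition
acts by $-1$ on $\g$, and by $+1$ on $S^2\g$ and on $\g\otimes\g$. Therefore
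$a^\dagger=-a'$. It follows that
$\partial_{s'}\U(s',s)^\dagger=-\U(s',s)^\dagger\star a'(s')$, that is
$\U(s',s)^\dagger=\U'(s,s')$. Consequently
$$\U^\dagger=\lim_{s'\to1,\ s\to0}\si(s)^{-\hbar\Theta}\,\U'(s,s')\,\si(s')^{\hbar\Theta}.$$
This is the matrix $\U$ of the reversed path $x(1-s)$ with colour $\la^*$.
Transposition also sends $\ep$ and $\ep^*$ to the contraction and the canonical
element for $\la^*$. So the operator (\ref{W}) of the reversed path with colour
$\la^*$ has symbol $f_0-\hbar f_1$.

The framed knot of the reversed path is obtained by reflecting $X\times[0,1]$
in its middle surface and reversing the orientation. It is thus $\ga^{-1}$ with
the framing of the surface. By (\ref{reverse}) and (\ref{verlinde}), this
second operator is equal to $W_k$. The symbol being unique, $f_1=0$.
\end{proof}

Now take the metric of section \ref{s:moduli}. By proposition \ref{unitary} and
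(\ref{verlinde}), $Z_k(\ga,\la)$ is a Toeplitz operator with symbol
$\tr_{V_\la}\varrho(\ga)$. For two disjoint curves with holonomy functions $h$
and $h'$, theorem \ref{transport} shows that the products of the two operators
are Toeplitz operators with symbols $h\star h'$ and $h'\star h$. The operators
commute, so $h\star h'=h'\star h=hh'$. The case of a multicurve follows by
induction on the number of components, using the Leibniz rule. \qed

\subsection{Proof of theorem \ref{poly}}

Take $X=\mathbb P^1$, $q=\infty$, $d=0$ and an integer $m>\sum\ell_i$. A line
subbundle of positive degree is then destabilizing, and one of negative degree
is not. So the stable bundles are the trivial bundles whose flags form a stable
point of $\mathcal F^n$. Thus $M=\mathcal M_\ell$ as a complex manifold, with
the same bundles $L$ and $\delta$. We use slices with $g=1$, and
$\phi_x(w)=(w-x)^{-1}$. This function vanishes at $q$, so (\ref{tuy}) becomes
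(\ref{kz}) with $t=1/m$. The constant coordinate gives the knot self-linking
number zero, which is the framing of the plane. Hence $W_k(1/m)$ is the
operator (\ref{W}).

Give $L$ the reduced metric. At a closed polygon, an invariant one-jet of $L$
which is horizontal on $\mathcal M_\ell$ is horizontal for the Chern connection
of $\mathcal F^n$. By Kostant's formula, $\D(\eta_{(i)})$ acts on it by the
momentum $\tr(A_i\eta)$, where $A_i$ has the eigenvalue $-\ell_i/2$ on the
$i$-th flag. So (\ref{mu}) gives
$$\nabla^z=\dd-\frac1m\sum_i\frac{A_i}{x-w_i}\,\dd x .$$

For general $t$, the right side of (\ref{kz}) is $tm$ times the one just
considered. The changes of frames between our slices do not depend on $x$, so
the rescaled local equations are still compatible. Theorem \ref{transport}
gives the Toeplitz property, the principal symbol and the dependence on $t$. By
proposition \ref{anymetric}, the subprincipal symbol vanishes at $t=1/m$ for
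all large $m$. It is entire in $t$, so it vanishes identically.

It remains to expand in $\tau=t/k$. Set $\theta_i=\dot x/(x-w_i)$. The function
$\chi=(x-y)^{-\tau\Omega_{xy}}\Psi$ satisfies
$$\dot\chi=\tau\sum_i\theta_i\,(x-y)^{-\tau\Omega_{xy}}\,\Omega_{xi}\,(x-y)^{\tau\Omega_{xy}}\chi ,$$
and $W_k(t)\psi=\ep^*\chi(1)$ because $\arg(x-y)$ returns to $0$. Both $\ep$
and $\ep^*$ are eigenvectors of $\Omega_{xy}$. Moreover
$\ep^*\Omega_{xi}\ep=0$ and $\ep^*\Omega_{xi}\Omega_{xj}\ep=\Omega_{ij}$, which
is symmetric in $i,j$. The Dyson series therefore gives
$$W_k(t)=2+\frac{\tau^2}2\sum_{i,j}\Bigl(\int\theta_i\Bigr)\Bigl(\int\theta_j\Bigr)\Omega_{ij}+O(\tau^3)
=2-\pi^2\tau^2Q_I+O(\tau^3).$$
The same computation for the Fuchsian system gives $2-\pi^2t^2h_I+O(t^3)$. \qed

\section{On invariant star products}\label{s:star}

In this section $N=2$, $n=0$ and $d=1$. A star product on $M$ is an associative
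product $\sum\hbar^iC_i$, where the $C_i$ are bidifferential operators, $C_0$
is the ordinary product, and the antisymmetric part of $C_1$ is a non-zero
multiple of the Poisson bracket.

Conjecture 1 of \cite{AG} asserts that the formal Hitchin connection has a
mapping class group equivariant trivialization $P$ by differential operators,
and that the total symbol of a curve operator is $P(h_\ga)$. As observed in
\cite{AG}, conjugating the Berezin--Toeplitz product by such a $P$ gives a star
product which does not depend on the complex structure. By equivariance, this
product is invariant under the mapping class group. So the next theorem
disproves the existence of $P$, although the expansions themselves exist by
theorem \ref{main}.

\begin{theo}\label{nostar}
No star product on $M$ is invariant under all the Dehn twists.
\end{theo}

\begin{lemma}\label{tensor}
A smooth symmetric contravariant tensor of positive degree on $M$ which is
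invariant under all the Dehn twists is zero.
\end{lemma}

\begin{proof}
View the tensor as a function $S$ on $T^*M$, polynomial on the fibres. For a
simple closed curve $\ga$, write $\tr\varrho(\ga)=2\cos I$. We use two facts
from \cite{GX}. Where $0<I<\pi$, the Hamiltonian vector field $Y$ of $I$ has a
periodic flow, and the Dehn twist is this flow at time $cI$ for a constant
$c\neq0$. Also, the differentials of the functions $\tr\varrho(\ga)$ span each
cotangent space.

Let $z$ be a point where $\dd I\neq0$ and $cI$ is a rational multiple of the
period. For infinitely many $j$, the $j$-th power of the twist fixes $z$ and
acts on covectors by $\xi\mapsto\xi+jc\,\xi(Y)\,\dd I$. So the derivative of
the polynomial $S|_{T_z^*M}$ in the direction $\dd I$ vanishes. Such points are
dense where $\dd I\neq0$. Hence the derivative of $S$ in the direction
$\dd\tr\varrho(\ga)$ vanishes everywhere, for every $\ga$. So $S$ is constant
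on the fibres, and it is zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{nostar}]
We first show that an invariant star product yields an invariant connection,
following the classical construction of \cite{GR2}. The unit is invariant, so
after conjugating by it we may assume that it is $1$. Recall that a symmetric
bidifferential Hochschild cocycle has the form
$\partial T(f,f')=fT(f')-T(ff')+T(f)f'$ for a differential operator $T$, cf.\
\cite{GR1}. If $T$ has order at least $2$ and principal symbol $S$, the part of
highest total order of $\partial T$ is $S(\xi)-S(\xi+\eta)+S(\eta)$, and it
determines $S$.

The symmetric part of $C_1$ is such a cocycle, and it is invariant. By lemma
\ref{tensor}, its operator $T$ has order at most one. So $C_1$ is
antisymmetric. Choose a torsion-free symplectic connection $\nabla$ and set
$$P_\nabla(f,f')=\sum\omega^{ia}\omega^{jb}\,\nabla^2_{ij}f\,\nabla^2_{ab}f' .$$
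The Fedosov product with the same $C_1$ has second coefficient $cP_\nabla$, for
a constant $c\neq0$. The difference $C_2-cP_\nabla$ is a cocycle, so the
symmetric part of $C_2$ is $C_2^+=cP_\nabla+\partial T$ for some $T$. If $T$
had order at least $4$, its principal symbol would be determined by $C_2^+$ and
$\omega$, and would be invariant. So $T$ has order at most $3$.

Two such connections differ by a symmetric tensor of degree $3$. Modulo terms
of order at most one in each argument, adding this tensor to $\nabla$ changes
$P_\nabla$ by the coboundary of a third-order operator, whose symbol is a
non-zero multiple of the tensor. Hence there is a unique complex symplectic
connection for which $C_2^+-cP_\nabla$ has order at most one in each argument.
This connection is invariant, and so is its real part.

Now describe $M$ by matrices satisfying $\prod_i[A_i,B_i]=-1$. The Dehn twist
along the boundary of the first handle conjugates $A_1$ and $B_1$ by their
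commutator, and fixes the other matrices. The genus is at least $2$, so there
are points with $A_1=B_1=1$. At such a point the commutator is $1$ to first
order, so the twist fixes the point and its differential is the identity. An
affine transformation of a connected manifold with this property is the
identity. But the twist moves every point where $[A_1,B_1]\neq\pm1$. This is a
contradiction.
\end{proof}

\section{Parallel transport with subprincipal estimates}\label{s:transport}

This section is the proof of theorem \ref{transport}. The letter $K$ denotes
constants independent of $k$ and $s$.

\subsection{Integration by parts}

In our frames, and up to a constant factor, the scalar product is the integral
against $\mathsf w=e^{-k\varphi}\det(\varphi_{j\bar l})^{1/2}$. Let $Y$ be a
smooth section of $T^{1,0}M\otimes L^k\otimes\delta$. Its divergence
$\operatorname{div}Y=\mathsf w^{-1}\sum\partial_j(\mathsf wY_j)$ is globally
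defined. It is orthogonal to the holomorphic sections, by Stokes' formula.

Let $v$ be a smooth section of $F^*$ and let $\psi_s$ solve (\ref{evol}). The
$Y_j=vB_j\psi_s$ are the components of such a section $Y$. A direct computation
gives $\frac{\dd}{\dd s}(v\psi_s)=\hbar\operatorname{div}Y+(\E v)\psi_s$, where
\begin{equation}\label{E}
\E v=\dot v+va-\hbar\sum_j\Bigl((\partial_jv)B_j+\tfrac12v\,\partial_jB_j
+\tfrac12vB_j\,\partial_j\log\det(\varphi_{i\bar l})\Bigr).
\end{equation}
The operator $\E$ is globally defined, because the local equations
(\ref{evol}) are compatible and the divergence is global. We obtain the exact
identity
\begin{equation}\label{key}
\frac{\dd}{\dd s}\,\Pi_k(v\psi_s)=\Pi_k\bigl((\E v)\psi_s\bigr).
\end{equation}

\subsection{An a priori estimate}

Choose a Hermitian metric on $F$ and a smooth endomorphism $\Xi$ of $F$ which
equals $\Theta$ at $s=0$ and $s=1$. Set $P=\si^{-\hbar\Xi}$. In the frames,
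$\frac{\dot\si}\si(\Theta-\Xi)$ is smooth up to the ends, and
$P\si^{\hbar\Theta}\to1$ at both ends when $k$ is large. Since
$\hbar|\log\si|\leqslant\si^{-\hbar}$, the matrices
$$P^{\pm1},\qquad\partial_jP,\qquad\partial_{\bar j}P,\qquad
\dot P+\hbar\frac{\dot\si}\si P\Theta$$
are all $O(\si^{-K\hbar})$.

\begin{lemma}\label{apriori}
For large $k$, one has $\|P\psi_s\|\leqslant K\|\psi\|$ for all $s$.
\end{lemma}

\begin{proof}
Locally, the integrand of $\|P\psi_s\|^2$ is $\psi_s^*H\psi_s\,\mathsf w$,
where $H$ is the matrix of the Hermitian form $(P\,\cdot,P\,\cdot)$.
Differentiate in $s$ and use (\ref{evol}). The singular terms occur only in the
combination $\dot P+\hbar\frac{\dot\si}\si P\Theta$ and its adjoint. The
derivatives of $\psi_s$ occur only in the real part of
$2\hbar\sum\psi_s^*HB_j(\partial_j\psi_s)\,\mathsf w$. As $\psi_s^*$ is
antiholomorphic, this expression is the sum of the globally defined exact term
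$2\hbar\sum\partial_j(\psi_s^*HB_j\psi_s\,\mathsf w)$ and of
$$-2\hbar\sum_j\psi_s^*\bigl(\partial_j(HB_j)+HB_j\,\partial_j\log\mathsf w\bigr)\psi_s\,\mathsf w .$$
The function $\hbar\,\partial_j\log\mathsf w$ is bounded on each of finitely
many relatively compact charts. Therefore
$$\Bigl|\frac{\dd}{\dd s}\|P\psi_s\|^2\Bigr|\leqslant K\si^{-K\hbar}\|P\psi_s\|^2
\leqslant K\si^{-1/2}\|P\psi_s\|^2$$
for large $k$. Since $\si^{-1/2}$ is integrable and
$P\psi_s\to\psi\otimes\ep$ as $s\to0$, Gronwall's lemma concludes.
\end{proof}

In particular, the operators $W_k$ are uniformly bounded.

\subsection{The transport equations}

We look for $v$ in the form $v'P$. Expanding $P^{\pm1}$ in powers of
$\hbar\log\si$, we get for every $\nu$
$$\E(v'P)P^{-1}=\dot v'+v'a_0+\sum_{i=1}^\nu\hbar^i\E_iv'+\hbar^{\nu+1}\E_{>\nu}v' .$$
The $\E_i$ are differential operators of order at most one along $M$. Their
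coefficients are polynomials in $\log\si$ with coefficients smooth on
$M\times[0,1]$; the factor $\dot\si/\si$ has disappeared, as in the previous
subsection. For large $k$, $\E_{>\nu}$ is an operator of order at most one with
coefficients $O(\si^{-1/2})$.

Let $\tilde f_i$ be the coefficients of $T_k$. Define sections $v_i'$ of $F^*$
successively by
$$\dot v_i'+v_i'a_0=-\sum_{l=1}^i\E_lv'_{i-l},\qquad v_i'|_{s=1}=\tilde f_i\,\ep^* .$$
These are linear ordinary differential equations with parameter $z$. By
induction, the right side is integrable in $s$ for every $C^j(M)$ norm. So
$v_i'$ and all its derivatives along $M$ are continuous on $M\times[0,1]$.

Set $v=\sum_{i\leqslant\nu}\hbar^iv_i'P$. Then
$(\E v)P^{-1}=O(\hbar^{\nu+1}\si^{-1/2})$. Integrate (\ref{key}) from $0$ to
$1$ and apply lemma \ref{apriori}. We obtain
$$\Bigl\|T_kW_k-\Pi_k\sum_{i\leqslant\nu}\hbar^i\,v_i'|_{s=0}\,\ep\Bigr\|=O(\hbar^{\nu+1}).$$
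So $T_kW_k$ is a Toeplitz operator. If the equation depends holomorphically on
a parameter, we can choose $\Xi$ holomorphic in it. Then the $v_i'$ are
holomorphic in the parameter, and all the constants are locally uniform.

\begin{rem}
So far the particular metric of $\delta$ has played no role. Thus the existence
of the expansion and the principal symbol in theorem \ref{main} are unchanged
if one uses another metric on $\delta$, as is done implicitly in \cite{AG}.
\end{rem}

\subsection{The subprincipal symbol}

We work in one frame and modulo $\hbar^2$. Since $B_j$ and $B$ are holomorphic
in $z$, one has
$$\sum_l\varphi^{j\bar l}\partial_{\bar l}a_0=B_j,\qquad
\Delta a_0=\sum_j\bigl(\partial_jB_j+B_j\,\partial_j\log\det(\varphi_{i\bar l})\bigr).$$
Expanding $\Delta(ea_0)$ by the Leibniz rule, we deduce that for any row vector
$e(z,s)$,
$$\Bigl(1-\frac\hbar2\Delta\Bigr)(e\star a_0)=ea_0-\frac\hbar2(\Delta e)a_0
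-\hbar\sum_j(\partial_je)B_j-\frac\hbar2\,e\,\Delta a_0 .$$
Comparing with (\ref{E}), we get
$$\E\Bigl(e-\frac\hbar2\Delta e\Bigr)=\Bigl(1-\frac\hbar2\Delta\Bigr)(\dot e+e\star a).$$

Apply this to $e=v+\frac\hbar2\Delta v$, where $v$ is the section constructed
above with $\nu\geqslant1$. Then $\dot e+e\star a=0$, and therefore
$e(s)=e(s')\star\U(s',s)$. At both ends, $e\,\si^{\hbar\Theta}$ has the same
limit as $v'+\frac\hbar2\Delta v'$, where $v'=v_0'+\hbar v_1'$. By the
definition of the symbol, $e\,\si^{\hbar\Theta}$ tends to $f\ep^*$ as $s\to1$,
and $e\,\si^{\hbar\Theta}\ep$ tends to the symbol of $T_kW_k$ as $s\to0$. This
symbol is thus $f\star(\ep^*\U\ep)$, which completes the proof of theorem
\ref{transport}. \qed

\begin{thebibliography}{99}
\small
\bibitem{AGGTV} L. F. Alday, D. Gaiotto, S. Gukov, Y. Tachikawa, H. Verlinde,
Loop and surface operators in $N=2$ gauge theory and Liouville modular
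geometry, J. High Energy Phys. (2010).
\bibitem{AG} J. E. Andersen, N. L. Gammelgaard, Hitchin's projectively flat
connection, Toeplitz operators and the asymptotic expansion of TQFT curve
operators, arXiv:0903.4091.
\bibitem{AH} J. E. Andersen, T. Henke, The Hitchin and Knizhnik--Zamolodchikov
connections are projectively equivalent in the genus zero case,
arXiv:2605.20097.
\bibitem{AU} J. E. Andersen, K. Ueno, Construction of the
Witten--Reshetikhin--Turaev TQFT from conformal field theory, Invent. Math. 201
(2015).
\bibitem{BK} B. Bakalov, A. Kirillov, \emph{Lectures on tensor categories and
modular functors}, Amer. Math. Soc., 2001.
\bibitem{BL} A. Beauville, Y. Laszlo, Conformal blocks and generalized theta
functions, Comm. Math. Phys. 164 (1994).
\bibitem{Bi} I. Biswas, On some natural torsors over moduli spaces of parabolic
bundles, arXiv:2304.12086.
\bibitem{BH} I. Biswas, J. Hurtubise, A canonical connection on bundles on
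Riemann surfaces and Quillen connection on the theta bundle, arXiv:2102.00624.
\bibitem{Ch} L. Charles, On the quantization of polygon spaces, Asian J. Math.
14 (2010).
\bibitem{De1} R. Detcherry, Asymptotic formulae for curve operators in TQFT,
Geom. Topol. 20 (2016).
\bibitem{De2} R. Detcherry, Geometric quantization and asymptotics of pairings
in TQFT.
\bibitem{Ga} A. Galasso, Scaling limits for equivariant Szeg\H{o} kernels near
a singular point of the moment map and applications to K\"ahler reduction,
arXiv:2611.30311.
\bibitem{GX} W. Goldman, E. Xia, Ergodicity of mapping class group actions on
$SU(2)$-character varieties, in \emph{Geometry, rigidity, and group actions},
Univ. Chicago Press, 2011.
\bibitem{GR1} S. Gutt, J. Rawnsley, Equivalence of star products on a
symplectic manifold, J. Geom. Phys. 29 (1999).
\bibitem{GR2} S. Gutt, J. Rawnsley, Natural star products on symplectic
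manifolds and quantum moment maps, Lett. Math. Phys. 66 (2003).
\bibitem{LS} Y. Laszlo, C. Sorger, The line bundles on the moduli of parabolic
$G$-bundles over curves and their sections, Ann. Sci. \'Ecole Norm. Sup. 30
(1997).
\bibitem{MM} X. Ma, G. Marinescu, \emph{Holomorphic Morse inequalities and
Bergman kernels}, Birkh\"auser, 2007.
\bibitem{MP} J. March\'e, T. Paul, Toeplitz operators in TQFT via skein theory,
Trans. Amer. Math. Soc. 367 (2015).
\bibitem{MS} V. B. Mehta, C. S. Seshadri, Moduli of vector bundles on curves
with parabolic structures, Math. Ann. 248 (1980).
\bibitem{NR} M. S. Narasimhan, S. Ramanan, Deformations of the moduli space of
vector bundles over an algebraic curve, Ann. of Math. 101 (1975).
\bibitem{Pa} C. Pauly, Espaces de modules de fibr\'es paraboliques et blocs
conformes, Duke Math. J. 84 (1996).
\bibitem{Re} N. Reshetikhin, The Knizhnik--Zamolodchikov system as a
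deformation of the isomonodromy problem, Lett. Math. Phys. 26 (1992).
\bibitem{Te} C. Teleman, The quantization conjecture revisited, Ann. of Math.
152 (2000).
\bibitem{Ts} J. Teschner, Quantization of the Hitchin moduli spaces, Liouville
theory, and the geometric Langlands correspondence I, arXiv:1005.2846.
\bibitem{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, Conformal field theory on
universal family of stable curves with gauge symmetries, Adv. Stud. Pure Math.
19 (1989).
\bibitem{Tu} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de
Gruyter, 1994.
\bibitem{Ty} G. M. Tuynman, Quantization: towards a comparison between methods,
J. Math. Phys. 28 (1987).
\bibitem{Ve} E. Verlinde, Fusion rules and modular transformations in 2D
conformal field theory, Nuclear Phys. B 300 (1988).
\end{thebibliography}

\end{document}
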